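# Internal Pattern Matching on Straight-Line Programs in Linear Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** An *internal pattern matching (IPM)* query asks for the occurrences of a fragment $x$ of a text inside another fragment $y$ with $|y|<2|x|$. Such queries are a basic primitive of algorithms for periodicity and approximate matching. For a text of length $N$ given by a grammar of size $g$, the known solutions with polylogarithmic query time first pass to a locally consistent grammar. This can raise the space bound by a factor of $\Theta(\log N)$.

We show that the conversion is unnecessary. For every straight-line program of size $g$, with or without run-length rules, $O(g)$ words suffice to answer IPM queries in $O(\log N)$ worst-case time. This matches the query time of Duyster and Kociumaka (SPIRE 2024) on their particular grammar, and it is optimal up to a factor of $O(\log\log N)$.

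The solution rests on *contracting* straight-line programs (Ganardi, ESA 2021). In such a grammar it is enough that every variable stores consistently chosen positions at the scale of its own length, instead of at all $\log N$ scales. Periodic regions, which contain no such positions, are aligned with a shift-invariant fingerprint.

## 1 Introduction

A repetitive text $T$ of length $N$ can be stored as a *straight-line program (SLP)*, a context-free grammar whose language is $\{T\}$. The size $g$ of the grammar may be as small as $O(\log N)$. A *run-length SLP (RLSLP)* may also use rules $A\to B^k$, each of which has constant size.

The natural space budget for a data structure on such a text is $O(g)$ words. Within this budget an SLP supports random access and Karp–Rabin fingerprints in time $O(\log N)$ [4, 3]. It supports *longest common extension (LCE)* queries in time $O(\log N+\log^2\ell)$, where $\ell$ is the answer [2]. Many results of this kind became simple when Ganardi, Jeż and Lohrey showed that an SLP can be brought to height $O(\log N)$ at constant-factor cost [12]. Ganardi strengthened this to *contracting* SLPs, in which each variable on a right-hand side is at most half as long as the left-hand side [11].

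### 1.1 Internal pattern matching

An IPM query consists of two fragments $x,y$ of $T$ with $|y|<2|x|$, given by their endpoints. The answer is the set of occurrences of $x$ in $y$, which is always an arithmetic progression. Kociumaka, Radoszewski, Rytter and Waleń introduced these queries and answered them in constant time on uncompressed texts [19]. IPM and LCE queries are also the main operations of the PILLAR model of Charalampopoulos, Kociumaka and Wellnitz [5], in which algorithms for approximate pattern matching are formulated.

An LCE query compares two fragments in a known alignment, so fingerprints can answer it. An IPM query has to *find* the alignment. On compressed texts this has been done with *locally consistent* grammars, such as those produced by recompression [13], which parse equal fragments almost identically. Polylogarithmic query times were obtained in this way by Kempa and Kociumaka [17] and in [5].

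The best bound is due to Duyster and Kociumaka [7]. They achieve time $O(\log N)$ on a grammar of size
$$O\Big(\delta\log\frac{N\log\sigma}{\delta\log N}\Big),$$
where $\sigma$ is the alphabet size and $\delta$ is the substring complexity of $T$. The smallest RLSLP always satisfies this bound [18], but it can be much smaller. For example, $b_1a^{2^k}b_2\cdots a^{2^k}b_k$ has an SLP of size $O(k)$, while $\delta=\Theta(k)$ and the bound is $\Theta(k^2)$.

The recent account in [8] still lists upper bounds for IPM only in terms of $\delta$ and the LZ77 size. To our knowledge, no structure of size $O(g)$ with polylogarithmic query time was known for arbitrary grammars.

### 1.2 Main results

We show that IPM queries admit the same bounds as random access.

**Theorem 1.** *Let $T$ be a text of length $N$ given by an RLSLP of size $g$. There is a data structure of $O(g)$ words that answers every IPM query on $T$ in $O(\log N)$ worst-case time. A randomized algorithm builds it in expected time polynomial in $g$ and $\log N$. With probability at least $1-1/N$, the structure it builds is correct for all queries.*

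Applied to the grammar of [18], Theorem 1 recovers the space and query time of [7] for static texts. On the example above it saves a factor of $\Theta(\log N)$ over their space bound. The solution of [7] has other advantages: it needs no fingerprints and it extends to dynamic texts.

An IPM query with $|x|=1$ tests a letter of $T$. By the lower bound of Verbin and Yu for random access [24], time $\Omega(\log N/\log\log N)$ is therefore necessary, even in $O(g\operatorname{polylog}N)$ words of $\Theta(\log N)$ bits.

Our structure also supports access and LCE queries in both directions in time $O(\log N)$, so it implements the whole PILLAR model. The reductions of [19] and [5] then give the following.

**Corollary 2.** *In $O(g)$ words one can answer the following queries about fragments $x,y$ of $T$:*

- *report all periods of $x$, as arithmetic progressions, in time $O(\log^2 N)$;*
- *decide whether $y$ is a cyclic shift of $x$, in time $O(\log N)$;*
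- *for $|y|<2|x|$, represent all occurrences of $x$ in $y$ with at most $k$ mismatches, in time $O(k^2\log N\log\log N)$.*

We work on the word RAM with word size $\Omega(\log N)$. Letters are positive integers of $O(\log N)$ bits.

### 1.3 Overview of the proofs

As in [19], we find alignments through positions that are selected by the text around them. We select them with minimizers [23], following the synchronizing sets of Kempa and Kociumaka [16]. Storing such positions around every rule at every scale would take $g\log N$ words. We let a variable store them only at scales comparable to its own length.

This is where contraction is needed. Expand a variable of length $L$ until all pieces have length at most $M$. In a contracting grammar this creates only $O(L/M)$ pieces, as observed in [8]. Most of the variable is then covered by interiors of pieces of length $\Theta(M)$. Two occurrences of a string may be parsed very differently, but most of the string lies in such interiors in both parses. Logarithmic height alone would not guarantee this.

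Two difficulties remain. First, a fragment may consist of $\Theta(\log N)$ variables, and we cannot afford to compare all pairs of them. In Section 3 we add $O(g)$ variables so that $O(\log^{1/5}N\log\log N)$ of them cover nearly all of any fragment. The construction uses forests on the grammar, in the spirit of the fringe access structures of [2, 11].

Second, a fragment may consist of many periodic regions whose ends all fall between the stored interiors. Locating each end would cost logarithmic time. Instead we compute the alignment algebraically (Section 4). We use the shift invariance of the bispectrum, which is classical in signal processing [25], and read the shift from a derivative. Fingerprints for cyclic shifts were studied in [1]. After this step a query needs only $O(1)$ LCE queries, which we implement with the same data (Section 5).

## 2 Run-length straight-line programs

Strings are indexed from $0$. We write $T[a..b)$ or $T[I]$ for the fragment on an interval of positions. We use the periodicity lemma [10]: a string of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$.

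An RLSLP is an acyclic grammar with one rule per variable. A rule is either an ordinary rule $A\to\beta_1\cdots\beta_t$ or a *run-length rule* $A\to B^k$ with $k\ge2$. In the second case $A$ is a *run-length variable*. The size is the total length of the ordinary right-hand sides plus the number of run-length rules. We identify a variable with the string it derives. We may assume that $N\ge 2$ and that every variable derives a substring of $T$ of length at least two.

The following theorem is proved in [11, Sections 2 and 3], where contraction is defined for weighted alphabets.

**Theorem 3 (Ganardi [11]).** *Let $\mathcal G$ be an SLP of size $g$ whose terminals have positive integer weights. In linear time one can compute an SLP of size $O(g)$, with right-hand sides of constant length, that has an equivalent variable for every variable of $\mathcal G$. Each variable occurring in the rule of a variable $A$ has at most half the weight of $A$.*

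Call an RLSLP *contracting* if its ordinary rules have constant length and, in each ordinary rule for $A$, every entry other than a run-length variable has length at most $|A|/2$. Theorem 3 extends to RLSLPs [8, 6]. We recall the argument for the form we need.

**Lemma 4.** *An RLSLP of size $g$ can be turned into a contracting RLSLP of size $O(g)$ that has an equivalent variable for every old variable. Each rule $A\to B^k$ becomes a rule $A\to (B')^k$ with $B'$ equivalent to $B$.*

*Proof.* Treat the run-length variables as terminals, weight all terminals by their lengths, and apply Theorem 3. Then restore the run-length rules. The result is acyclic, because lengths never increase along rules and strictly decrease along run-length rules. Finally, replace variables of length one by letters and discard new variables that are not used. ∎

**Fingerprints.** Let $\mathbb F$ be a prime field of size $N^{O(1)}$, larger than $6N$ and than every letter. A string $Z$ defines the polynomial $Z(X)=\sum_i Z[i]X^i$. We write $\Pi_a$ for the polynomial of $T[0..a)$.

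Choose $r_1,r_2\in\mathbb F$ at random. We evaluate rational functions at the element
$$\xi=\big(r_1(1+\eta),\ r_2,\ r_1r_2\big)\quad\text{of the ring}\quad \mathbb F[\eta]/(\eta^2)\times\mathbb F\times\mathbb F .$$
The value $D(\xi)$ consists of $D(r_1)$, $r_1D'(r_1)$, $D(r_2)$ and $D(r_1r_2)$. It is a variant of the Karp–Rabin fingerprint [15] and fits in $O(1)$ words. We assume that $\xi$ and all $1-\xi^p$ with $1\le p\le N$ are invertible. Lemma 9 will justify this.

**Symbols and pieces.** Fix a contracting RLSLP for $T$. A *symbol* is a letter, a variable, or a *power* $B^j$ with $2\le j\le k$ for some rule $A\to B^k$. We identify $A$ with $B^k$.

A *piece* is a symbol $Z$ together with a position $a$ at which it occurs in $T$, and the values $\xi^a$ and $\Pi_a(\xi)$. A *tiling* is a set of disjoint pieces. To *open* a piece is to replace it by the pieces of its children, which are defined in the next lemma.

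**Lemma 5.** *There are a constant $c$ and a data structure of linear size with the following properties.*

1. *Every symbol $Z$ with $|Z|\ge2$ is the concatenation of at most $c$ children, each of length at most $\frac23|Z|$.*
2. *A piece can be opened in constant time. A power $B^j$ can be prepared for use in time $O(\log j)$.*
3. *Starting from $Z$, at most $3|Z|/M$ openings make all pieces have length at most $M$.*
4. *The values $\xi^a$ and $\Pi_a(\xi)$ can be computed in time $O(\log N)$, and a fragment of length $\ell$ can be extracted in time $O(\ell+\log N)$.*

*Proof.* Let $f_i$ be the Fibonacci numbers. For a power $B^j$ choose the index $i\ge2$ with $f_{i+1}\le j<f_{i+2}$. Its children are $B^{f_i}$ and $B^{j-f_i}$. Both exponents are at most $2j/3$. The children of an ordinary variable are the entries of its right-hand side, with each run-length variable replaced by its two children. This gives (1).

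Every variable $Z$ stores $|Z|$, $\xi^{|Z|}$ and $Z(\xi)$. A power is represented by $j,f_i,f_{i+1}$ and the values $\xi^{\pm e|B|}$ for these three numbers $e$. This representation is stored for $j=k$, and for other $j$ it can be computed in time $O(\log j)$.

A child that is again a power has index $i-1$ or $i-2$. Since $f_{i-1}=f_{i+1}-f_i$, its representation follows by $O(1)$ multiplications. (This reversibility is also used in [14].) Each run-length rule stores $B(\xi)/(1-\xi^{|B|})$, and multiplying by $1-\xi^{j|B|}$ gives the fingerprint of $B^j$. This proves (2).

By (1), descendants of $Z$ with length in $\big((3/2)^hM,(3/2)^{h+1}M\big]$ are pairwise disjoint. There are thus at most $(2/3)^h|Z|/M$ of them. Summing over $h\ge0$ gives (3).

For (4), descend from the start variable. The height is $O(\log N)$, and a fragment of length $\ell$ meets $O(\ell+\log N)$ nodes. ∎

## 3 Covering a fragment by few symbols

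We first choose the contracting grammar on which the data structure is built.

**Proposition 6.** *From an RLSLP of size $g$ for $T$ one can compute a contracting RLSLP $\mathcal H$ for $T$ and auxiliary data, both of size $O(g)$, with the following property. Given a fragment of length $L\ge100$, one can find in time $O(\log N)$ a tiling by at most*
$$K=O(\log^{1/5}N\cdot\log\log N)$$
*pieces of $\mathcal H$. The pieces lie inside the fragment and cover all but $L/50$ of its positions.*

*Proof.* Apply Lemma 4 and split the ordinary rules into binary ones. In the resulting grammar $\mathcal G$, the length halves every $O(1)$ steps on each downward path. Here a run-length rule counts as one step.

Find the lowest node of the derivation tree that contains the fragment. This writes the fragment as a suffix of one child, possibly followed by a power, followed by a prefix of another child. We treat the suffix; the prefix is symmetric.

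**The plain descent.** In state $(A,\ell)$, with $1\le\ell\le\min(|A|,L)$, it remains to cover the last $\ell$ letters of $A$. If $|A|\le L/100$, we stop and leave them uncovered. Otherwise we take one of the following steps.

- If $A\to BC$ and $\ell\le|C|$, go to $(C,\ell)$.
- If $A\to BC$ and $\ell>|C|$, output $C$ and go to $(B,\ell-|C|)$.
- If $A\to B^k$, let $j=\lceil\ell/|B|\rceil-1$, output $B^j$ if $j\geq1$, and go to $(B,\ell-j|B|)$.

The descent takes $O(\log N)$ steps. We now group its output into few symbols.

**Forests.** Let $b=\lceil\log^{1/5}N\rceil$. For each $d\in\{b,b^2,b^3,b^4\}$ define a forest $F_d$ by giving every variable $A$ one edge, directed towards the root.

- If $A\to BC$ and $|C|\le|A|/2^d$, the edge leads to $B$ and has label $C$.
- If $A\to BC$ and $|C|>|A|/2^d$, the edge leads to $C$ and has the empty label.
- If $A\to B^k$, the edge leads to $B$ and has the empty label.

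The label of a path is the concatenation of its edge labels in reverse order.

We equip $F_d$ with Myers' jump pointers [22]. Each node has one jump, which is either its own edge or its own edge followed by two jumps. In a forest of height $h$, every upward path decomposes into $O(\log h)$ edges and jumps, and the decomposition is found in that time.

Add a variable for the label of each jump whose label is nonempty. Its rule has length at most three, so the size stays $O(g)$. The label of any path in $F_d$ is now a product of $O(\log\log N)$ symbols.

**Grouping.** Only $O(b)$ steps of the descent start at a variable with $|A|\le2^bL$. We keep their output as it is. Every other step satisfies $2^dL<|A|\le2^{bd}L$ for one of the four values $d$, and we say that it belongs to phase $d$.

A step of phase $d$ follows the edge of $F_d$ and outputs exactly its label, with two exceptions.

- The rule is $A\to BC$ with $\ell\le|C|\le|A|/2^d$. The length then drops by a factor of at least $2^d$, so this happens at most $b$ times in the phase.
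- The rule is $A\to B^k$ with $|B|<\ell$. Then $|B|<L$, and no later step belongs to any phase.

There are no other exceptions, because $|C|>|A|/2^d$ implies $|C|>L\ge\ell$. Each phase therefore consists of $O(b)$ exceptional steps and $O(b)$ paths in $F_d$. Replacing the output of each path by edges and jumps leaves $O(b\log\log N)$ symbols in total.

Let $\mathcal H$ be obtained by applying Lemma 4 to $\mathcal G$ together with all jump variables, for suffixes and for prefixes. Every output symbol has a counterpart in $\mathcal H$. Preparing the powers takes time $O(\log N)$, because the product of the exponents $k$ on a downward path is at most $N$.

The output symbols are consecutive in $T$. We obtain $\xi^a$ and $\Pi_a(\xi)$ for the first one by Lemma 5(4), and for each further one in constant time. ∎

From now on all symbols belong to $\mathcal H$, and we assume $K\ge16$.

## 4 Landmarks

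Fix a power of two $R\ge1000c$. A *scale* is a power of two $\tau<2N$. At scale $\tau$, a symbol $Z$ is *small* if $|Z|<R\tau$, and *regular* if $R\tau\le|Z|\le R^2\tau$. Each symbol is regular at only $O(1)$ scales.

A power $B^j$ with $j>3R^2$ is *implicit*. All other symbols are *explicit*, and there are $O(g)$ of them. If an implicit power $B^j$ is regular at scale $\tau$, then $|B|<\tau/3$.

### 4.1 Markers and runs

Fix a scale $\tau$. A string of length $\tau$ is called a *$\tau$-mer*. It is *periodic* if it has a period at most $\tau/3$.

Order the nonperiodic $\tau$-mers that occur in explicit regular symbols. A string of length $2\tau$ occurring in such a symbol is a *marker* if none of its $\tau$-mers is periodic and the smallest one is its prefix or its suffix. A *block* is a marker or a periodic $\tau$-mer.

Every window of length $3\tau$ in a regular symbol contains a block. This is clear if it contains a periodic $\tau$-mer. Otherwise let its smallest $\tau$-mer start at offset $j$. Then a marker starts at offset $j$ if $j\le\tau$, and at offset $j-\tau$ if $j>\tau$.

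In every regular symbol $Z$ we choose one block occurrence inside each window $Z[j\tau..(j+3)\tau)$, and call it a *sample*. Thus $Z$ has $O(1)$ samples, and every interval of length $4\tau$ in $Z$ contains one. In an implicit power we take the $\tau$-mers at the multiples of $\tau$.

A *run* of $Z$ is a maximal fragment of length at least $\tau$ whose shortest period $p$ is at most $\tau/3$. By the periodicity lemma, distinct runs overlap in fewer than $2\tau/3$ positions. So $Z$ has $O(1)$ runs, and each occurrence of a periodic $\tau$-mer lies in exactly one of them, which has the same shortest period.

Fix one representative in each class of primitive strings under cyclic shifts. The *root* of a run is the representative of its first $p$ letters.

The *landmarks* of a regular symbol $Z$ are of two kinds.

- Each occurrence in $Z$ of a marker that is sampled in some symbol at this scale is a landmark. Its *anchor* is its starting position, and its root is the one-letter string $0$. It *carries* that occurrence.
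- Each run of $Z$ is a landmark. Its anchor is the first occurrence of its root inside the run. It carries the periodic $\tau$-mers inside the run.

The *name* of a landmark is an integer that identifies the marker or the root, respectively. These definitions give the following consistency property:

> If a sample has content $V$, then every occurrence of $V$ in a regular symbol is carried by a landmark, and all these landmarks have the same name.

**Lemma 7.** *The orders can be chosen so that the landmarks at all scales can be stored in $O(g)$ words. Given a scale and a regular symbol, one can list in constant time its samples with their landmarks, and its landmarks of a given name. The construction takes expected time polynomial in $g$ and $\log N$.*

*Proof.* Let $g_\tau$ be the number of explicit regular symbols at scale $\tau$, so that $\sum_\tau g_\tau=O(g)$. Choose the order uniformly at random.

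Two occurrences of a nonperiodic $\tau$-mer are more than $\tau/3$ apart. A string of length $2\tau$ without periodic $\tau$-mers therefore has more than $\tau/3$ distinct $\tau$-mers, and it is a marker with probability at most $6/\tau$. The expected number of marker occurrences is at most $6R^2g_\tau$. We repeat the choice until at most twice as many need to be stored.

The same spacing shows that a regular symbol has $O(1)$ landmarks of each name. We store them in a perfect hash table [9] with keys (symbol, scale, name). An implicit regular power $B^j$ is a single run whose root and anchor do not depend on $j$. These are stored once per run-length rule.

For the construction, recall that on SLPs one can test equality, compute shortest periods, count occurrences and find first occurrences in polynomial time [20]. This applies to our symbols and their fragments, which have SLPs of size $O(g\log N)$.

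For $\tau\ge4$, every run contains a fragment of length $\tau-\lfloor\tau/3\rfloor$ starting at a multiple of $\lfloor\tau/3\rfloor$. For smaller $\tau$ there are no runs. We find all runs by computing the periods of these fragments and extending them by binary search. Roots and anchors are then found by pattern matching.

The random order is generated lazily. In each trial, pick a uniformly random occurrence of a $\tau$-mer in the explicit regular symbols. If it is nonperiodic and has $k$ occurrences in these symbols, keep it with probability $1/k$. All nonperiodic $\tau$-mers are equally likely to be kept, so their first appearances form the beginning of a uniformly random order.

A window without periodic $\tau$-mers contains the kept string with probability $\Omega(1/g_\tau)$ per trial. After polynomially many expected trials, the smallest $\tau$-mer of each of the $O(g_\tau)$ sampling windows is known. We then list the occurrences of the sampled markers by pattern matching. ∎

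### 4.2 Fingerprints of landmarks

Consider a landmark $u$ of a regular piece. Let $t_u$ be its anchor as a position of $T$, and let $w_u$ be its root. We associate with $u$ an infinite word and its generating series:
$$\omega_u=T[0..t_u)\,w_u^\infty,\qquad \Phi_u=\Pi_{t_u}+X^{t_u}\frac{w_u(X)}{1-X^{|w_u|}} .$$

Each landmark stores the value at $\xi$ of the same expression taken relative to its symbol. For an implicit power this value is $B(\xi)/(1-\xi^{|B|})$. If the piece starts at $a$, we multiply the stored value by $\xi^a$ and add $\Pi_a(\xi)$. Hence $\Phi_u(\xi)$ is available in constant time.

The word $\omega_u$ does not depend on where in a run the anchor lies. Precisely, if $u$ carries a block $V$ at position $t$ of $T$, then
$$\omega_u=T[0..t)\,\widehat V. \tag{1}$$
Here $\widehat V=0^\infty$ if $V$ is a marker. If $V$ is periodic, $\widehat V$ is the continuation of $V$ with its shortest period.

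For two landmarks we put $D_{u,v}=\Phi_v-\Phi_u$. This is the series of $\omega_v-\omega_u$. The next lemma recognizes when two such series are shifts of each other, without knowing the shift.

**Lemma 8.** *Let $D,E\in\mathbb F(X)$ be nonzero. Then $E=X^sD$ for some integer $s$ if and only if*
$$D(X)\,D(Y)\,E(XY)=E(X)\,E(Y)\,D(XY). \tag{2}$$
*In that case $s=XE'/E-XD'/D$ in $\mathbb F$.*

*Proof.* Write $E/D=X^sQ$, where $Q$ is a power series with $Q(0)\ne0$. Identity (2) is equivalent to $Q(X)Q(Y)=Q(XY)$. This holds if $Q=1$. Conversely, setting $Y=0$ gives $Q(X)Q(0)=Q(0)$, so $Q=1$. The formula for $s$ is the logarithmic derivative of $E=X^sD$. ∎

Each $D_{u,v}$ is a polynomial of degree at most $3N$ divided by $(1-X^{|w_u|})(1-X^{|w_v|})$. If Lemma 8 applies to two such series, then $|s|\le3N$. So $s$ is determined by its residue in $\mathbb F$.

Besides (2), we will test whether $D_{u,v}=0$, and we will test identities of the form
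$$\Phi_{u'}-\Pi_{i+s}=X^s(\Phi_u-\Pi_i). \tag{3}$$

**Lemma 9.** *For a suitable field of size $N^{O(1)}$, the following holds with probability at least $1-1/N$. The elements $\xi$ and $1-\xi^p$, for $1\le p\le N$, are invertible. Moreover, for all landmarks and positions, evaluation at $(X,Y)=(r_1,r_2)$ correctly decides $D_{u,v}=0$, identity (2) for any two such series, and identity (3).*

*Proof.* The word $\omega_u$ is determined by its kind, by $t_u$ and by $|w_u|$, so there are $O(N^2)$ possible words. After clearing denominators, all conditions say that certain nonzero polynomials do not vanish at $(r_1,r_2)$. There are $N^{O(1)}$ of these polynomials, each of degree $O(N)$. The Schwartz–Zippel lemma and a union bound prove the claim. ∎

We assume from now on that this event holds. All these tests then take constant time and are exact.

Given a tiling and a scale $\tau$, call a position $z$ *good* if $[z,z+4\tau)$ lies inside one regular piece. That interval then contains a sample. Each regular piece has at most $4\tau$ positions that are not good.

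## 5 Longest common extensions

The IPM algorithm will make a constant number of LCE queries. The bound of [2] would be too slow for our purpose, so we answer them with landmarks.

**Proposition 10.** *Given $i$ and $s>0$, one can compute the longest common prefix of $T[i..N)$ and $T[i+s..N)$ in time $O(\log N)$.*

*Proof.* Let $e\ge i$ be the first position with $T[e]\ne T[e+s]$, or $e=N-s$ if there is none. First compute $\xi^s$, $\Pi_i(\xi)$ and $\Pi_{i+s}(\xi)$.

**Probes.** Let $[t,t')\subseteq[i,N-s)$ be a sample of a regular piece, carried by $u$. Suppose that $[t+s,t'+s)$ lies in a given regular piece. We look there for a landmark $u'$ that has the name of $u$ and contains $[t+s,t'+s)$. If it exists, we test (3).

The words $\omega_u$ and $\omega_{u'}$ agree with $T$ before positions $t$ and $t+s$, respectively. Identity (3) says that their suffixes starting at $i$ and $i+s$ are equal. So if (3) holds, then $e\ge t$.

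Conversely, suppose that $e\ge t'$. Then $u'$ exists by consistency, and (3) holds by (1). Thus a probe establishes in constant time that $e\ge t$ or that $e<t'$.

**Rounds.** We maintain an interval $I=[a,b)$ with $a\le e\le b$, and two tilings that cover $I$ and $I+s$. Initially $I=[i,N-s)$, and both tilings consist of the start variable. For each scale $\tau$, from the largest down to $1$, we perform two steps.

1. Repeatedly open the pieces longer than $R^2\tau$ that meet $I$ in the first tiling, or $I+s$ in the second.
2. Probe every sample $[t,t')\subseteq I$ of the first tiling whose shift by $s$ lies in a regular piece of the second. Raise $a$ to at least $t$, or lower $b$ to at most $t'$, according to the outcome.

Let $I_\tau=[a,b)$ be the interval after round $\tau$. Let $S_\tau$ be the total length of the small pieces of both tilings in that round.

No probed sample satisfies both $a<t$ and $t'<b$. Hence, for all but $5\tau$ positions $z\in I_\tau$, either $z$ is not good in the first tiling or $z+s$ is not good in the second. In each tiling at most $|I_\tau|/(R\tau)+2$ regular pieces meet the relevant interval. This gives
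$$|I_\tau|\le5\tau+S_\tau+8\tau\Big(\frac{|I_\tau|}{R\tau}+2\Big),$$
and therefore
$$|I_\tau|\le42\tau+2S_\tau. \tag{4}$$

**Size analysis.** Let $P$ be the number of pieces ever created. A piece $Z$ is small only at scales $\tau>|Z|/R$. Summing a geometric series for each piece gives
$$\sum_\tau S_\tau/\tau\le2RP. \tag{5}$$

The first round opens nothing. Put $M=R^2\tau$. The pieces opened in the round after round $\tau$ have lengths in $(M/2,M]$. Within one tiling, those with lengths in $(M/2,3M/4]$ are pairwise disjoint by Lemma 5(1), and so are those with lengths in $(3M/4,M]$. That round therefore opens at most $8|I_\tau|/M+8$ pieces. By (4) and (5),
$$P\le O(\log N)+16c\sum_\tau\frac{S_\tau}{R^2\tau}\le O(\log N)+\frac{32c}{R}\,P .$$
Since $R\ge1000c$, we get $P=O(\log N)$. It follows that $\sum_\tau|I_\tau|/\tau=O(\log N)$.

**Running time.** Keep the pieces in buckets according to $\lfloor\log_2|Z|\rfloor$. Round $\tau$ scans only the buckets with lengths between $R\tau$ and $2R^2\tau$, and discards the scanned pieces that no longer meet their interval. Each piece is scanned $O(1)$ times.

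To find the regular piece containing a shifted sample, enter the regular pieces of the second tiling into an array with one cell per $\tau$ positions of $I+s$. These arrays have total size $O(\log N)$.

After the last round, $|I_1|=O(\log N)$ by (4) and (5). We extract $T[I_1]$ and $T[I_1+s]$ and compare them letter by letter. ∎

A second copy of the structure, built for the reversed text, gives extensions to the left.

## 6 Internal pattern matching

Let $x=T[U]$ with $U=[\alpha,\alpha+L)$, and let $y=T[W]$. A *match* is a shift $s$ with $U+s\subseteq W$ and $T[U+s]=x$.

If $L<R^2K$, we extract $x$ and $y$ and match them naively in time $O(\log N+K^2)$. So assume $L\ge R^2K$.

We may also assume $L\le|W|\le9L/8$, by covering the original $y$ with $O(1)$ overlapping windows. The complete answer is an arithmetic progression [19], so it is determined by the first two matches and the last match of each window. The set $\Delta=\{s: U+s\subseteq W\}$ is now an interval whose ends differ by at most $L/8$.

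Let $J$ be the set of positions in $[\alpha+L/4,\alpha+3L/4)$. We first find the shifts that may align $J$, and then decide which of them are matches.

### 6.1 Candidate shifts

Choose the scale $\tau$ such that $M=R^2\tau$ lies in $(L/(2K),L/K]$. Apply Proposition 6 to $x$ and to $y$, and open all pieces longer than $M$.

By Lemma 5(3), each of the two tilings has at most $(1+4c)L/M=O(K)$ pieces. In each of the two fragments, the number of positions that are not good is at most
$$\frac{|W|}{50}+(1+4c)\frac LM\cdot R\tau+\frac{4|W|}{R}\ \le\ \frac L{20}.$$
The three terms count uncovered positions, positions in small pieces, and ends of regular pieces.

A *spanning pair* is a pair $(u,v)$ of landmarks that carry samples in the tiling of $x$ and satisfy $t_u\le\alpha+L/4$ and $t_v\ge\alpha+3L/4$. For such a pair, let $u',v'$ be landmarks in the tiling of $y$ with the names of $u,v$, respectively. We say that $(u,v,u',v')$ *certifies* the shift $s$ if
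$$D_{u',v'}=X^sD_{u,v},\qquad t_{u'}-s\le\alpha+\tfrac L4,\qquad t_{v'}-s\ge\alpha+\tfrac{3L}4,\qquad t_{u'}-s\equiv t_u \pmod{|w_u|}.$$

**Lemma 11.** *Every certified shift $s$ satisfies $T[J+s]=T[J]$. Every match is certified.*

*Proof.* Let $s$ be certified and let $z\in J$. Comparing coefficients gives
$$\omega_{v'}[z+s]-\omega_{u'}[z+s]=\omega_v[z]-\omega_u[z].$$
Since $z<t_v$ and $z+s<t_{v'}$, we have $\omega_v[z]=T[z]$ and $\omega_{v'}[z+s]=T[z+s]$. We also have $z\ge t_u$ and $z+s\ge t_{u'}$. The landmarks $u,u'$ have the same root and their anchors are congruent after the shift, so $\omega_{u'}[z+s]=\omega_u[z]$. Hence $T[z+s]=T[z]$.

Now let $s$ be a match. For all but $L/10$ positions $z\in U$, both $z$ is good for $x$ and $z+s$ is good for $y$. So there is such a position $z_1$ in the first eighth of $U$, and such a position $z_2$ in the last eighth.

Take samples inside $[z_1,z_1+4\tau)$ and $[z_2,z_2+4\tau)$. Let them start at $t_1$ and $t_2$, and let $u$ and $v$ carry them. Their shifts by $s$ have the same contents and lie in regular pieces of $y$. By consistency, the shifted blocks are carried by landmarks $u',v'$ with the same names as $u,v$.

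Both $t_u$ and $t_{u'}-s$ are less than $z_1+4\tau\le\alpha+L/4$. Both $t_v$ and $t_{v'}-s$ exceed $z_2-M\ge\alpha+3L/4$, because an anchor lies in its piece and $M\le L/16$.

The congruence is trivial for markers. For runs it holds because a primitive root occurs in the periodic continuation of the block at exactly one residue class.

Finally, $T[t_1..t_2)=T[t_1+s..t_2+s)$. By (1), the sequence $\omega_{v'}-\omega_{u'}$ is the sequence $\omega_v-\omega_u$ shifted by $s$. ∎

**Lemma 12.** *In time $O(\log N)$ one obtains one of the following.*

- (A) *A run $u$ in the tiling of $x$ such that $T[J]$ has period $|w_u|\le\tau/3$.*
- (B) *A list $C\subseteq\Delta$ of $O(K^4)$ shifts that contains every match and satisfies $T[J+s]=T[J]$ for all $s\in C$.*

*Proof.* There are $O(K^2)$ spanning pairs. Suppose that one of them has $D_{u,v}=0$. Then $T[J]$ is a substring of $w_u^\infty$. Since letters are nonzero, $u$ is a run, and we have (A).

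Otherwise list all quadruples $(u,v,u',v')$. There are $O(K^4)$ of them, because each piece has $O(1)$ landmarks of a given name. Keep those for which $D_{u',v'}\ne0$ and (2) holds for $D_{u,v}$ and $D_{u',v'}$.

For each remaining quadruple, Lemma 8 gives the unique shift $s$ from the values and derivatives at $r_1$. We check the other three conditions and whether $s\in\Delta$. By Lemma 11 the accepted shifts form a list as in (B).

The divisions are done together by Montgomery's method [21]. We form the prefix products of the denominators, invert the last product in time $O(\log N)$, and recover each inverse with $O(1)$ multiplications. The total time is $O(\log N+K^4)=O(\log N)$. ∎

### 6.2 Answering the query

The remaining step is the usual treatment of periodic patterns, as in [19].

*Proof of Theorem 1.* We store the structures of Proposition 6, Lemma 5 and Lemma 7, for $T$ and for its reverse. They take $O(g)$ words and are built in expected polynomial time. The error probability is that of Lemma 9, with the field chosen large enough for both copies.

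Given a query, apply Lemma 12. If we are in case (B) and $|C|\le1$, at most one LCE query finishes the work.

Otherwise we know a period $d\le L/8$ of $T[J]$. In case (A) take $d=|w_u|$. In case (B) take the difference of two distinct shifts in $C$.

Let $J'=\bigcap_{s\in\Delta}(J+s)$. This interval has length at least $3L/8-1>d$. If $T[J']$ does not have period $d$, there is no match. Otherwise extend $J$ within $U$, and $J'$ within $W$, to maximal intervals $J^+$ and $W^+$ with period $d$. This takes $O(1)$ LCE queries.

For every match $s$, the interval $J^++s$ has period $d$ and contains $J'$. It therefore lies in $W^+$.

Suppose first that $J^+\ne U$. Say that $J^+$ ends before $U$ does; the other side is symmetric. For a match $s$, the letter that breaks the period in $x$ also breaks it in $y$. So $J^++s$ and $W^+$ have the same right end. This determines $s$, and one LCE query checks it.

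Now suppose that $J^+=U$. Then $s$ is a match if and only if $U+s\subseteq W^+$ and $T[J+s]=T[J]$. Indeed, two strings of equal length and period $d$ are equal if they agree on $d$ consecutive positions.

In case (B), the matches are therefore exactly the $s\in C$ with $U+s\subseteq W^+$.

In case (A), look in the tiling of $y$ for a run $u'$ with root $w_u$ and $[t_{u'},t_{u'}+d)\subseteq W^+$. If there is a match, such a run exists. To see this, take the landmark $v'$ from the proof of Lemma 11. It carries a block of the shifted copy of $x$, and that block is periodic with root $w_u$. The occurrence of the root at its anchor lies inside that copy of $x$, and hence inside $W^+$.

So if no such $u'$ exists, there is no match. If it does exist, then since $w_u$ is primitive, the matches are exactly the shifts $s$ with
$$U+s\subseteq W^+\qquad\text{and}\qquad t_u+s\equiv t_{u'}\pmod d .$$
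They form an arithmetic progression.

In all cases we use $O(1)$ LCE queries and $O(\log N)$ further time. ∎

We have not optimized the preprocessing. It remains open whether the structure can be built deterministically in time $O(g\operatorname{polylog}N)$. Theorem 1 also does not settle the question of [8] whether IPM queries become faster when $g$ is close to $N$.
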